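\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\title{The Border of Decidability in Symbolic Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Ss}{\mathcal S}

\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}

\begin{abstract}
Delvenne, K\r{u}rka and Blondel proved that model-checking is decidable
for an effective symbolic system whose limit set is a finite union of
minimal systems. We replace this sufficient condition by an exact one: a
limit set forces decidability if and only if all its points are
recurrent. The proof rests on a local criterion, which also contains
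their results on equicontinuity and shadowing. It says that a universal
system has a minimal subsystem that is neither a quasi-attractor nor a
quasi-repeller, and near which shadowing fails.

We obtain two more sharp results. A decidable system stays decidable in
every extension that preserves its minimal subsystems if and only if
none of them is a saddle. An effective two-sided subshift with at most
$3n/2+O(1)$ words of length $n$ is decidable, and any computable
unbounded excess permits universality. Finally, every r.e.\ degree is the
degree of the model-checking problem of a subshift, which settles a
problem left open by the same authors.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical system can serve as a computer only if some question about
its trajectories is hard to answer. Delvenne, K\r{u}rka and Blondel
\cite{DKB} made this precise for symbolic systems. An automaton watches a
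trajectory through a finite partition of the space, and one asks whether
it accepts at least one trajectory. The system is \emph{decidable} if an
algorithm answers this question for Muller automata. It is
\emph{universal} if the question is r.e.-complete for finite automata.

The central results of \cite{DKB} deduce decidability from the dynamics
alone. Minimal systems are decidable, and so are all systems whose limit
set is a finite union of minimal systems. Equicontinuous systems are
decidable too, and systems with the shadowing property are not universal.
Chaos is no obstacle, since there is a chaotic universal subshift
\cite{DKB} and even a chaotic universal reversible cellular automaton
\cite{KST}.

It was conjectured in \cite{DKB} that a universal system has infinitely
many minimal subsystems. Salo \cite{Salo} refuted this, and built a
universal two-sided subshift with only one proper subshift. On the
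positive side, he proved decidability for one-sided subshifts with
finitely many subsystems and for countable two-sided subshifts with one
proper subshift, and he asked where exactly the border of decidability
lies. A parallel line of work concerns a single trajectory. It starts
with Semenov's theorem on almost periodic words \cite{Semenov,MSU}, and
has recently been extended to noisy traces of minimal systems
\cite{Vahanwala}.

This paper deals with three questions.
\begin{itemize}
\item Exactly which limit sets force a system to be decidable?
\item What must happen near the minimal subsystems of a universal system?
\item How few words can a universal subshift have?
\end{itemize}

Our main result, Theorem~\ref{thlimit}, answers the first question. All
systems with a given limit set are decidable if and only if every point
of that set is recurrent. There may be uncountably many minimal
subsystems, and neither they nor the limit set need be effective.

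For an invertible system the limit set is the whole space, so the second
question calls for finer information. Theorem~\ref{thlocal} shows that a
system is not universal if each minimal subsystem attracts, or repels, or
admits shadowing nearby. The three behaviors may be mixed in one system.
All the topological criteria of \cite{DKB} are special cases.
Theorem~\ref{thsaddle} then identifies the minimal subsystems that leave
room for computation. They are the \emph{saddles}, which trajectories can
approach arbitrarily closely and then leave. A decidable system has a
universal extension with the same minimal subsystems exactly when it has
a saddle.

For two-sided subshifts, the answer to the third question is $3n/2$ words
of length $n$, up to an arbitrarily slowly growing term
(Theorems~\ref{thlow} and~\ref{thdegrees}). The examples that prove
sharpness realize every r.e.\ degree. In particular, model-checking for
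finite automata can be undecidable without being r.e.-complete. The
existence of such a system is left open in \cite{DKB}, and we know of no
earlier solution.

Sections~\ref{sectsystems} and~\ref{sectautomata} contain preliminaries.
The algorithms and the local criterion are in Section~\ref{sectsuff}.
Limit sets, saddles and subshifts of low complexity are treated in
Sections~\ref{sectlimit}, \ref{sectsaddle} and~\ref{sectlow}.

\section{Effective symbolic systems}\label{sectsystems}

We use the framework of \cite{DKB}. An \emph{effective symbolic space} can
be taken to be a nonempty closed subset $X$ of $\{0,1\}^\N$ for which one
can decide which cylinders meet $X$. It carries the usual ultrametric
$d$. Boolean operations on clopen sets are then computable, and emptiness
is decidable. A continuous map is \emph{effective} if inverse images of
clopen sets are computable. By a \emph{system} we always mean an effective
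map $f:X\to X$ of an effective symbolic space. An \emph{extension} of $f$
is a system $g:Y\to Y$ together with an effective surjection
$\pi:Y\to X$ such that $\pi g=f\pi$. We write $\Nb=\N\cup\{\infty\}$ for
the one-point compactification of $\N$. A subshift is effective if and
only if its language is recursive.

A \emph{subsystem} is a nonempty closed set $Y$, not necessarily
effective, with $f(Y)\subseteq Y$. It is \emph{minimal} if it contains no
other subsystem. The \emph{limit set} is $\Omega=\bigcap_n f^n(X)$, and
it satisfies $f(\Omega)=\Omega$. A point is \emph{recurrent} if its orbit
returns infinitely often to each of its neighborhoods. Points of minimal
subsystems are recurrent, and so are images of recurrent points. We say
that $x$ \emph{stays in} $U$ if $f^n(x)\in U$ for all $n\ge0$.

\begin{lemm}\label{lemcover}
Suppose that every minimal subsystem meets some member of a given family
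of clopen sets. Then there are a finite subfamily and an integer $H$ such
that every orbit enters the union of the subfamily at some time
$t\le H$.
\end{lemm}

\begin{proof}
The closure of an orbit contains a minimal subsystem, so the orbit enters
a member $W$ of the family. The open sets $f^{-t}(W)$ thus cover the
compact space $X$.
\end{proof}

Let $\Aa$ be a clopen partition of $X$. The \emph{name} of $x$ is the word
$a_0a_1\ldots\in\Aa^\N$ with $f^i(x)\in a_i$ for all $i$. Its prefix of
length $n$ is the \emph{$n$-name} of $x$, and such prefixes are called
\emph{finite names}. Automata are deterministic. A Muller automaton
accepts or rejects an infinite word according to the set of states
visited infinitely often.

\begin{defi}[\cite{DKB}]
The \emph{finite problem} of $f$ asks, given $\Aa$ and a finite automaton
over $\Aa$, whether some finite name is accepted. The \emph{Muller
problem} asks, given $\Aa$ and a Muller automaton, whether some name is
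accepted. The system is \emph{decidable} if its Muller problem is
decidable, and \emph{universal} if its finite problem is r.e.-complete
under many-one reductions.
\end{defi}

The \emph{halting problem} of $f$ asks whether the orbit of some point of
a clopen set $U$ enters a clopen set $V$. It is a special case of the
finite problem. The finite problem is r.e.\ and is many-one reducible to
the Muller problem, so a universal system is not decidable \cite{DKB}.
Languages accepted by Muller automata are effectively closed under
Boolean operations and under inverse images by sliding block codes, and
their emptiness is decidable \cite{PP}. It follows that a sofic subshift,
that is, a subshift with regular language, is decidable, uniformly in an
automaton for its language.

\section{Automata on minimal subshifts}\label{sectautomata}

The names of the points of a minimal subsystem form a minimal subshift.
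Its language $L$ is uniformly recurrent: each word of $L$ is a factor of
all sufficiently long words of $L$. The two lemmas below are variants of
facts underlying Semenov's theorem \cite{Semenov,MSU} and the decidability
of minimal systems \cite{DKB}. We prove them in a form that can be applied
to orbits that are only close to a minimal subsystem.

Fix an automaton with transition function $\Delta$. Words $u$ and $v$ are
\emph{equivalent} if $\Delta(q,u)=\Delta(q,v)$ for every state $q$. This
is a congruence of finite index. A word is \emph{reducible} if it is
equivalent to one of its proper prefixes and also to one of its proper
suffixes.

\begin{lemm}\label{lemreducible}
If $L$ is the language of a minimal subshift, then all sufficiently long
words of $L$ are reducible.
\end{lemm}

\begin{proof}
Call a word \emph{fresh} if it is equivalent to none of its proper
prefixes. Since equivalence is a congruence, suffixes of fresh words are
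fresh. Suppose that $L$ has infinitely many fresh words. K\"onig's lemma
gives a left-infinite word $y$ whose finite suffixes are all fresh and in
$L$. By uniform recurrence, each suffix of $y$ occurs again further to
the left, and is therefore a proper prefix of a longer suffix of $y$. We
obtain suffixes $v_1,v_2,\ldots$ of $y$, each a proper prefix of the
next. Two of them are equivalent, so the longer one is not fresh, a
contradiction. The mirror argument applies to proper suffixes.
\end{proof}

\begin{lemm}\label{lemmuller}
Let $L$ be the language of a minimal subshift, and fix a Muller automaton.
There is an $r$ with the following property. If all factors of length $r$
of an infinite word $z$ are in $L$, then whether $z$ is accepted from a
state $q$ depends only on $q$ and the first $r$ letters of $z$.
\end{lemm}

\begin{proof}
We start with a remark valid for any automaton. Suppose that all words of
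length $T$ in $L$ are reducible, and that all factors of length $T$ of $z$
are in $L$. Then every state visited while reading $z$ is visited before
time $T$. Indeed, at a time $n\ge T$ the last $T$ letters read can be
replaced by a proper prefix, so the current state has appeared earlier.

Choose such a $T$ for the Muller automaton by Lemma~\ref{lemreducible}.
Let $q_i$ be the state at time $i$ of the run from $q$, and let
$Q_i=\{q_j:j\ge i\}$. By the remark applied to $z_iz_{i+1}\ldots$, the set
$Q_i$ is a function of the pair $(q_i,z_i\ldots z_{i+T-1})$. These pairs
are the states, from time $T$ on, of a second automaton, which runs the
first one with delay $T$ and stores the unread letters. Apply
Lemma~\ref{lemreducible} and the remark to the second automaton. We get
$r\ge T$ such that the set of all pairs that occur is determined by $q$
and the first $r$ letters of $z$. Hence so is $\bigcap_iQ_i$, the set of
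states visited infinitely often.
\end{proof}

\section{Sufficient conditions for decidability}\label{sectsuff}

We describe two ways in which the neighborhood of a minimal subsystem can
be harmless, and derive one algorithm for each model-checking problem.

\subsection{Sealed pairs and shadowing sets}

\begin{defi}
A pair $(U,V)$ of clopen sets with $V\subseteq U$ is \emph{sealed} if no
finite orbit segment that starts and ends outside $U$ visits $V$. A
family of sealed pairs \emph{encloses} a minimal subsystem $M$ if, for
every neighborhood $W$ of $M$, it contains a pair $(U,V)$ with
$M\subseteq V\subseteq U\subseteq W$.
\end{defi}

Thus an orbit that visits $V$ at time $i$ is in $U$ at all times $\le i$,
or at all times $\ge i$.

A \emph{$\delta$-pseudo-orbit} is a sequence $x_0,\ldots,x_n$ with
$d(f(x_i),x_{i+1})<\delta$ for $i<n$. It \emph{jumps only into} $S$ if
$x_{i+1}=f(x_i)$ whenever $x_{i+1}\notin S$. It is
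\emph{$\epsilon$-shadowed} by $z$ if $d(f^i(z),x_i)<\epsilon$ for all
$i\le n$.

\begin{defi}
A clopen set $S$ is a \emph{shadowing set} if for every $\epsilon>0$ there
is a $\delta>0$ such that every $\delta$-pseudo-orbit that jumps only into
$S$ is $\epsilon$-shadowed by some point.
\end{defi}

We do not ask that $\delta$ be computable. The empty set is always a
shadowing set, and $X$ is one if $f$ has the shadowing property.

\begin{lemm}\label{lemunion}
The union of two shadowing sets $S$ and $S'$ is a shadowing set.
\end{lemm}

\begin{proof}
Given $\epsilon$, choose $\delta\le\epsilon$ suitable for $S'$ and
$\epsilon$, and so small that $S'$ is at distance at least $\delta$ from
its complement. Choose $\eta\le\delta$ such that $d(x,y)<\eta$ implies
$d(f(x),f(y))<\delta$. Choose $\delta'\le\eta$ suitable for $S$ and
$\eta$.

Take a $\delta'$-pseudo-orbit that jumps only into $S\cup S'$, and cut it
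before each of its points in $S'$. Each piece jumps only into $S$, so we
can replace it by an orbit segment that is $\eta$-close to it. By the
ultrametric inequality, the new sequence is a $\delta$-pseudo-orbit, and
it jumps only into $S'$. A point that $\epsilon$-shadows it also
$\epsilon$-shadows the original sequence.
\end{proof}

\subsection{Finite automata}

Deciding reachability by a search through finer and finer noisy models is
an idea of Asarin and Bouajjani \cite{AB}, also used in \cite{DKB}. It
cannot be applied directly here, since our systems may have pseudo-orbits
that are close to no orbit. We first show that a shortest accepted name
avoids the sealed regions, and we only need to shadow what remains.

\begin{prop}\label{propfinite}
Let $\Ss$ be an r.e.\ family of sealed pairs. If every minimal subsystem
is enclosed by $\Ss$ or meets a shadowing set, then the finite problem is
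decidable.
\end{prop}

\begin{proof}
Fix a partition $\Aa$ and a finite automaton. Positive instances are r.e.,
so it suffices to semi-decide that no finite name is accepted.

Call $(U',V',T')$ a \emph{good triple} if $(U',V')\in\Ss$ and the
$T'$-name of every point of $U'$ is reducible. Good triples can be
enumerated. For a finite set $\Gg$ of good triples, let $V$ be the union
of the sets $V'$ and let $T$ be the largest $T'$, with $T=1$ if $\Gg$ is
empty.

Suppose that the $n$-name of $x$ is a shortest accepted finite name. We
claim that
\begin{equation}\label{eqavoid}
f^i(x)\notin V\qquad\text{for }0\le i\le n-T.
\end{equation}
Otherwise $f^i(x)\in V'$ for a triple $(U',V',T')\in\Gg$ and some
$i\le n-T'$. As the pair is sealed, $x\in U'$ or $f^{n-T'}(x)\in U'$. In
the first case, replace the first $T'$ letters of the name by an
equivalent proper suffix of them. This gives a shorter accepted name of a
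later point of the orbit. In the second case, replace the last $T'$
letters by an equivalent proper prefix of them. This gives a shorter
accepted name of $x$. The claim follows.

Let $\Bb$ be a clopen partition finer than $\Aa$ in which $V$ is a union
of cells. A \emph{path} is a word $B_0\ldots B_{n-1}$ over $\Bb$ with
$B_i\cap f^{-1}(B_{i+1})\ne\emptyset$ for $i<n-1$. Call it \emph{bad} if
the corresponding word over $\Aa$ is accepted and $B_i\cap V=\emptyset$
for $0\le i\le n-T$. The bad paths form a regular language, computable
from $\Gg$ and $\Bb$. The algorithm looks for $\Gg$ and $\Bb$ for which
this language is empty. If it finds them, then by \eqref{eqavoid} no
finite name is accepted.

Conversely, suppose that no finite name is accepted. We show that the
search succeeds. If $M$ is enclosed by $\Ss$, then by
Lemma~\ref{lemreducible} there is a $T'$ such that all points of $M$ have
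reducible $T'$-names. The same holds on a neighborhood of $M$, so there is
a good triple with $M\subseteq V'$. By Lemmas~\ref{lemcover}
and~\ref{lemunion}, there are a finite $\Gg$, a shadowing set $S$ and an
$H$ such that every orbit enters $V\cup S$ by time $H$.

Choose $\epsilon$ so small that $V$, $S$ and the cells of $\Aa$ are at
distance at least $\epsilon$ from their complements. Let
$\delta\le\epsilon$ be suitable for $S$ and $\epsilon$. By uniform
continuity we can take $\Bb$ so fine that
\begin{equation}\label{eqtrack}
d(f^k(x_0),x_k)<\delta
\end{equation}
whenever $B_0\ldots B_k$ is a path, $k\le H+T$ and $x_i\in B_i$ for all
$i$.

Suppose that $B_0\ldots B_{n-1}$ is a bad path, and pick $x_i\in B_i$.
Mark the times $0$ and $n$, and all times $j$ with $x_j\in S$. Consecutive
marks are at most $H+T$ apart. Indeed, let $j<n$ be marked. If
$j+1+H>n-T$, then $n\le j+H+T$. Otherwise, the orbit of $x_{j+1}$ enters
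$V\cup S$ at a time $t\le H$, and \eqref{eqtrack} gives
$x_{j+1+t}\in V\cup S$. This point is not in $V$ because the path is bad,
so $j+1+t$ is marked.

For $i<n$ put $y_i=f^{i-j}(x_j)$, where $j$ is the last mark $\le i$. By
\eqref{eqtrack}, $d(y_i,x_i)<\delta$ and $(y_i)$ is a
$\delta$-pseudo-orbit. It jumps only into $S$, so it is
$\epsilon$-shadowed by a point $z$. Then $f^i(z)$ and $x_i$ lie in the
same cell of $\Aa$ for all $i<n$, and the $n$-name of $z$ is accepted.
This contradiction shows that there is no bad path.
\end{proof}

\subsection{Muller automata}

\begin{prop}\label{propmuller}
Let $\Ss$ be an r.e.\ family of sealed pairs that encloses every minimal
subsystem. Suppose that for each $(U,V)\in\Ss$ some point stays in $U$.
Then the system is decidable.
\end{prop}

\begin{proof}
Fix $\Aa$ and a Muller automaton. For a clopen set $U$, let $\Sigma(U,s)$
be the set of infinite words whose factors of length $s$ are all
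$s$-names of points of $U$. It contains the name of every point that
stays in $U$. Call $(U,r,s)$ \emph{rigid} if the following hold.
\begin{itemize}
\item[(a)] For each state $q$, whether a word of $\Sigma(U,s)$ is accepted
from $q$ depends only on its first $r$ letters.
\item[(b)] All words of $\Sigma(U,s)$ have the same factors of length $r$.
\end{itemize}
Since $\Sigma(U,s)$ is a subshift of finite type computable from $U$ and
$s$, both conditions are decidable. When (a) holds, the dependence is
given by a computable table.

Let $M$ be minimal and let $L$ be the set of finite names of its points.
Take $r$ from Lemma~\ref{lemmuller}. Take $s\ge r$ such that every word of
length $s$ in $L$ contains all words of length $r$ in $L$. The points
whose $s$-name is in $L$ form a neighborhood of $M$, and $(U,r,s)$ is
rigid for every clopen $U$ inside it. By Lemma~\ref{lemcover}, there are
therefore finitely many pairs $(U_j,V_j)\in\Ss$ with rigid triples
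$(U_j,r_j,s_j)$, and an $H$ such that every orbit enters $\bigcup_jV_j$
by time $H$. The algorithm finds such data by exhaustive search.

Every orbit visits some $V_j$ infinitely often. Hence a name is accepted
if and only if, for some $j$, one of the following holds.
\begin{enumerate}
\item Some point that stays in $U_j$ has an accepted name.
\item Some point with an accepted name is outside $U_j$ at one time and in
$V_j$ at a later time.
\end{enumerate}

Consider (1). By hypothesis some point $x$ stays in $U_j$. By (b), the
prefix of length $r_j$ of any word of $\Sigma(U_j,s_j)$ is the $r_j$-name
of a point of the orbit of $x$. By (a), condition (1) thus holds if and
only if $\Sigma(U_j,s_j)$ contains an accepted word. This is decidable.

In (2), the orbit remains in $U_j$ from the visit to $V_j$ onwards,
because the pair is sealed. By (a), acceptance is determined by the state
at the time of that visit and the next $r_j$ letters. So (2) is an
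instance of the finite problem, for the partition generated by $\Aa$,
$U_j$ and $V_j$. It is decidable by Proposition~\ref{propfinite}.
\end{proof}

\subsection{Attractors and repellers}

A minimal subsystem is a \emph{quasi-attractor} if it is an intersection
of clopen sets $N$ with $f(N)\subseteq N$. It is a \emph{quasi-repeller}
if it is an intersection of clopen sets $N$ with $f^{-1}(N)\subseteq N$.
In either case, by compactness, such sets $N$ form a basis of its
neighborhoods.

\begin{theo}\label{thlocal}
Let $f$ be a system.
\begin{enumerate}
\item If each minimal subsystem is a quasi-attractor, is a quasi-repeller
or meets a shadowing set, then the finite problem is decidable. In
particular, $f$ is not universal.
\item If each minimal subsystem is a quasi-attractor, then $f$ is
decidable. If $f$ is surjective, it is enough that each be a
quasi-attractor or a quasi-repeller.
\end{enumerate}
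\end{theo}

\begin{proof}
Let $\Ss$ consist of the pairs $(N,N)$, where $N$ is nonempty and clopen,
and $f(N)\subseteq N$ or $f^{-1}(N)\subseteq N$. These pairs are sealed,
the family is decidable, and it encloses every quasi-attractor and every
quasi-repeller. Proposition~\ref{propfinite} gives (1).

If $f(N)\subseteq N$, every point of $N$ stays in $N$. If
$f^{-1}(N)\subseteq N$ and $f$ is surjective, the compact sets $f^{-n}(N)$
are nonempty and decreasing, so some point stays in $N$. Thus (2) follows
from Proposition~\ref{propmuller}, applied to the pairs of the first kind,
or to all of $\Ss$ in the surjective case.
\end{proof}

Shadowing sets cannot be allowed in (2), since \cite{DKB} contains an
undecidable system with the shadowing property. The next example combines
the three behaviors of (1), and meets none of the criteria of \cite{DKB}.

\begin{exam}
Let $\Sigma$ and $\Sigma'$ be effective Sturmian subshifts over $\{a,b\}$
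and $\{c,d\}$, with languages $L$ and $L'$. Consider the two-sided
subshift with language $L\{0,1\}^*L'$. Then $\Sigma$ is a quasi-repeller
and $\Sigma'$ is a quasi-attractor. The other minimal subsystems lie in
$\{0,1\}^\Z$. They meet $\{x:x_0\in\{0,1\}\}$, which is a shadowing set
because any admissible past can be joined to any admissible future across
a binary letter.
\end{exam}

\section{Limit sets}\label{sectlimit}

For a clopen set $V$, let $E_m(V)$ be the set of points whose orbit first
enters $V$ at time $m$. These sets are clopen and pairwise disjoint, and
$f(E_{m+1}(V))\subseteq E_m(V)$. The following lemma is a version, for
maps that need not be invertible, of known facts on recurrence in
dimension zero; see \cite{AGW}.

\begin{lemm}\label{lemrecurrent}
The following are equivalent.
\begin{itemize}
\item[(i)] Every point of the limit set $\Omega$ is recurrent.
\item[(ii)] For every clopen $V$, the set $E_m(V)$ is empty for large $m$.
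\item[(iii)] Every minimal subsystem is a quasi-attractor.
\end{itemize}
\end{lemm}

\begin{proof}
Assume (i), and write $E_m=E_m(V)$. By compactness there is a $T$ such
that every point of $V\cap\Omega$ returns to $V$ within $T$ steps. Suppose
that no $E_m$ is empty. Then $E_{T+1}\cap f^k(X)$ contains
$f^k(E_{T+1+k})$ and is nonempty for every $k$, so there is a point
$z\in E_{T+1}\cap\Omega$. From time $T+1$ on, its orbit remains in
$E_0\cup\dots\cup E_T$. It never returns to $E_{T+1}$, contrary to (i).
This proves (ii).

Assume (ii), and let $U$ be a clopen neighborhood of a minimal subsystem
$M$. The set $N$ of points that stay in $U$ is the complement of
$\bigcup_mE_m(X\setminus U)$, so it is clopen. Also
$M\subseteq N\subseteq U$ and $f(N)\subseteq N$. This proves (iii).

Assume (iii), and let $y_0\in\Omega$. Choose $y_1,y_2,\ldots$ with
$f(y_{k+1})=y_k$. Their accumulation points form a subsystem, which
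contains a minimal subsystem $M$. A clopen set $N\supseteq M$ with
$f(N)\subseteq N$ contains some $y_k$, and hence $y_0$. So $y_0\in M$, and
$y_0$ is recurrent.
\end{proof}

\begin{theo}\label{thlimit}
Let $f$ be a system with limit set $\Omega$. The following are
equivalent.
\begin{enumerate}
\item Every point of $\Omega$ is recurrent.
\item Every system whose restriction to its limit set is topologically
conjugate to $f|_\Omega$ is decidable.
\end{enumerate}
Moreover, if $f$ is decidable and (1) fails, then $f$ is a subsystem of a
universal system with the same limit set.
\end{theo}

\begin{proof}
Recurrence is invariant under conjugacy, so (1) implies (2) by
Lemma~\ref{lemrecurrent} and Theorem~\ref{thlocal}. Condition (2) implies
that $f$ is decidable. It therefore remains to prove the last assertion.

By Lemma~\ref{lemrecurrent}, there is a clopen $V$ such that
$E_m=E_m(V)$ is nonempty for all $m$. Let $K=X\setminus\bigcup_mE_m$ be
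the set of points that never enter $V$. Since $f$ is decidable, we can
decide whether a clopen set meets $K$. Let $a_0,a_1,\ldots$ be a
computable enumeration of an r.e.-complete set $A$, and put
\[
Z=(K\times\Nb)\cup\bigcup_m\,(E_m\times\{a_m\})\subseteq X\times\Nb.
\]
The complement of $Z$ is $\bigcup_mE_m\times(\Nb\setminus\{a_m\})$, so $Z$
is closed.

We check that $Z$ is effective. Let $W\subseteq X$ and $C\subseteq\Nb$ be
nonempty and clopen. If $W$ meets $K$, then $W\times C$ meets $Z$. If
not, $W$ is covered by finitely many $E_m$, which we can find. We then
test whether $a_m\in C$ for one of those that meet $W$.

On the disjoint union $Y=X\sqcup Z$, define $g(x)=f(x)$ for $x\in X$ and
$g(x,c)=x$ for $(x,c)\in Z$. This is a system. Since $g(Y)=X$, its limit
set is $\Omega$. Some point of the clopen set $Z\cap(X\times\{e\})$
reaches $V$ if and only if $e=a_m$ for some $m$. So $A$ reduces to the
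halting problem of $g$, and $g$ is universal.
\end{proof}

Finite unions of minimal systems satisfy (1). So do the limit sets of
equicontinuous systems, for which property (ii) of
Lemma~\ref{lemrecurrent} is proved in \cite{DKB}. We also get the form of
the conjecture of \cite{DKB} that counts all subsystems. Salo \cite{Salo}
proved it for one-sided subshifts. His two-sided counterexample counts
only the sets that are invariant under both the shift and its inverse.

\begin{coro}
An undecidable system has an infinite strictly increasing chain of
subsystems.
\end{coro}

\begin{proof}
Take a non-recurrent $y_0\in\Omega$ and points $y_k$ with
$f(y_{k+1})=y_k$. No $y_k$ is recurrent, so $y_{k+1}$ is not in the orbit
closure of $y_k$. These orbit closures form the chain.
\end{proof}

\section{Saddles}\label{sectsaddle}

The construction above adds points without preimages, so it says nothing
about invertible systems. We now change a system by passing to an
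extension. The relevant notion comes from stability theory \cite{Bhatia}.

\begin{defi}
A minimal subsystem $M$ is a \emph{saddle} if it has a clopen neighborhood
$U$ such that every neighborhood of $M$ is visited by an orbit segment
that starts and ends outside $U$.
\end{defi}

Equivalently, $M$ is not enclosed by the family of all sealed pairs.
Quasi-attractors and quasi-repellers are not saddles. The converse fails,
as the fixed point in the orbit closure of $\ldots0001000\ldots$ shows.

An \emph{excursion} of length $k$ in $U$ is an orbit segment
$x,\ldots,f^{k+1}(x)$ whose two ends are outside $U$ and whose other
points are in $U$. Put $U^{(k)}=\bigcap_{i=0}^kf^{-i}(U)$. If the clopen
set $U$ has no excursion longer than $k$, then $(U,U^{(k)})$ is sealed.

\begin{lemm}\label{lemexcursion}
A system has no saddle if and only if, in each clopen set, the excursions
have bounded length.
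\end{lemm}

\begin{proof}
If excursions are bounded, the sealed pairs $(U,U^{(k)})$ enclose every
minimal subsystem. Conversely, suppose that there is no saddle, and let
$U$ be clopen. Each minimal subsystem meets $X\setminus U$, or lies in a
set $V$ such that $(U,V)$ is sealed. By Lemma~\ref{lemcover}, every orbit
enters $X\setminus U$ or one of these sets $V$ by some fixed time $H$. An
excursion in $U$ visits no such $V$, so its length is at most $H$.
\end{proof}

In the absence of saddles, the halting problem is as informative as the
whole Muller problem. Some such hypothesis is needed, since the universal
subshift of \cite{Salo} with one proper subshift has a decidable halting
problem.

\begin{prop}
A surjective system without saddles is decidable if and only if its
halting problem is decidable.
\end{prop}

\begin{proof}
Suppose that the halting problem is decidable. There is an excursion
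longer than $k$ in $U$ if and only if the orbit of some point of
$f^{-1}(U^{(k)})\setminus U$ enters $f^{-1}(X\setminus U)$. So we can
enumerate the pairs $(U,U^{(k)})$ for which $U^{(k)}$ is nonempty and no
such excursion exists. They are sealed, and they enclose every minimal
subsystem by Lemma~\ref{lemexcursion}.

Given such a pair, take $x\in U^{(k)}$. Either $x$ stays in $U$, or all
its iterated preimages are in $U$. In the second case, surjectivity gives
arbitrarily long orbit segments in $U$, and by compactness some point
stays in $U$. Proposition~\ref{propmuller} applies. The converse is
immediate.
\end{proof}

We say that an extension $\pi:Y\to X$ \emph{preserves minimal subsystems}
if $\pi^{-1}(M)$ is minimal for every minimal $M\subseteq X$. This holds
if each recurrent point has exactly one preimage.

\begin{theo}\label{thsaddle}
Let $f$ be a decidable system.
\begin{enumerate}
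\item If $f$ has no saddle, then every extension of $f$ that preserves
minimal subsystems is decidable.
\item If $f$ has a saddle, then it has a universal extension in which
each recurrent point of $f$ has exactly one preimage. The extension is
invertible if $f$ is.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Since $f$ is decidable, we can enumerate the sealed pairs $(U,V)$ of
$X$ such that some point stays in $U$. Let $\Ss$ be the family of their
inverse images $(\pi^{-1}(U),\pi^{-1}(V))$. These pairs are sealed in $Y$,
and some point stays in $\pi^{-1}(U)$ because $\pi$ is onto.

Let $M'\subseteq Y$ be minimal. Then $M=\pi(M')$ is minimal, and
$M'=\pi^{-1}(M)$ by hypothesis. If $W$ is an open neighborhood of $M'$,
then $X\setminus\pi(Y\setminus W)$ is an open neighborhood of $M$. As $M$
is not a saddle, this neighborhood contains a set $U$ from a sealed pair
$(U,V)$ with $M\subseteq V$. The points of $M$ stay in $U$, and
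$\pi^{-1}(U)\subseteq W$. Hence $\Ss$ encloses $M'$, and
Proposition~\ref{propmuller} applies.

(2) By Lemma~\ref{lemexcursion}, there is a clopen set $V$ whose first
return times are unbounded. Let $R_m$ be the clopen set of points of $V$
that first return to $V$ at time $m$. The integers $m$ with
$R_m\ne\emptyset$ form a computable infinite sequence $m_0<m_1<\cdots$.
Let $K=V\setminus\bigcup_mR_m$, and let $a_0,a_1,\ldots$ be a computable
enumeration of an r.e.-complete set $A$. Put $I=\Z$ if $f$ is invertible
and $I=\N$ otherwise.

Let $Y$ be the set of pairs $(x,c)\in X\times\Nb^{\,I}$ such that, for all
$i\in I$,
\[
c_i=\infty\ \text{ if }f^i(x)\notin V,\qquad
c_i=a_k\ \text{ if }f^i(x)\in R_{m_k}.
\]
There is no condition on $c_i$ when $f^i(x)\in K$. The set $Y$ is closed.
Put $g(x,c)=(f(x),\sigma(c))$, where $\sigma$ is the shift, and
$\pi(x,c)=x$. Then $g$ maps $Y$ into itself, bijectively if $f$ is
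invertible, and $\pi$ is onto. If $x$ is recurrent, then so is $f^i(x)$
for every $i\in I$. None of these points is in $K$, so $x$ has exactly one
preimage.

To see that $Y$ is effective, consider a set $W\times\prod_iC_i$, where
$W$ and the $C_i$ are nonempty and clopen, and $C_i=\Nb$ outside a finite
interval $J$. The inverse of an effective homeomorphism is effective, so
in all cases we can split $W$ and assume that the set of times $i\in J$
with $f^i(x)\in V$ is the same for all $x\in W$. These times determine
$c_i$ for all $i\in J$, except at the last visit $l$ to $V$, if there is
one. We check that the determined values lie in the sets $C_i$. Since $f$
is decidable, we can then test whether $f^l(x)\in K$ for some $x\in W$. If
so, $c_l$ can be chosen in $C_l$. If not, $W$ is covered by finitely many
sets $f^{-l}(R_{m_k})$. We find them, and test whether $a_k\in C_l$ for
one that meets $W$.

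Finally, for $e\in\N$, some point $(x,c)\in Y$ with $c_0=e$ is in
$\pi^{-1}(V)$ at a positive time if and only if $e=a_k$ for some $k$. So
$A$ reduces to the halting problem of $g$.
\end{proof}

Recurrent points have full measure for every invariant probability
measure. The extension in (2) therefore has the same invariant measures
as $f$, up to isomorphism.

\section{Subshifts of low complexity}\label{sectlow}

In this section subshifts are two-sided, unless stated otherwise. Let
$p(n)$ be the number of words of length $n$ in the language. By the
Morse--Hedlund theorem, an infinite subshift has $p(n)\ge n+1$; see
\cite{Lothaire}. Finite subshifts are decidable, so this is a lower bound
for universal subshifts. We now find the best bound.

\subsection{Decidability below the threshold}

We use a theorem of Ormes and Pavlov \cite{OP}: \emph{if a two-sided
sequence is neither uniformly recurrent nor eventually periodic in both
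directions, then its number of factors of length $n$, minus $3n/2$, is
unbounded above.} Their theorem concerns a single orbit closure, so we
also have to control how different orbits accumulate.

\begin{theo}\label{thlow}
An effective two-sided subshift $X$ for which $p(n)-3n/2$ is bounded above
is decidable.
\end{theo}

\begin{proof}
If all points of $X$ are uniformly recurrent, apply
Theorem~\ref{thlimit}. Otherwise, by the theorem of Ormes and Pavlov, $X$
contains a non-periodic point $x=\ldots uuu\,v\,www\ldots$. Its orbit
closure $Z$ consists of the orbit of $x$ and at most two periodic orbits,
and has at least $n+1$ words of length $n$.

We first show that every $z\in X\setminus Z$ is periodic. Suppose not. If
$z$ is uniformly recurrent, its orbit closure is infinite, minimal and
disjoint from $Z$. The two subshifts share no long words, so
$p(n)\ge2n+2$ for large $n$, which is impossible. Otherwise $z$ is
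eventually periodic in both directions, and its shifts accumulate only at
periodic points. A long enough central word $y$ of $z$ then occurs only
once in $z$, and does not occur in $Z$. The $n-|y|+1$ factors of length
$n$ of $z$ that contain it are distinct. Hence $p(n)\ge2n-|y|+2$ for large
$n$, which is again impossible.

Next we show that there are only finitely many periodic orbits. Put
$a=\max(|u|,|w|)$ and $c=|v|+2a$. If $z$ has least period $\ell>a$, then
no factor of $z$ of length $2\ell+c$ occurs in $x$. Indeed, an occurrence
would have at least $\ell+a$ consecutive letters in one of the two
periodic tails of $x$. We would get $z_i=z_{i+b}$ for some $b$ with
$1\le b\le a$ and $\ell$ consecutive values of $i$, and hence for all $i$.

Suppose that $X$ has $k$ periodic orbits with least periods greater than
$a$. Let $\ell$ be the largest of these periods, and put $n=2\ell+c$. The
$k$ orbits contain at least $\ell+k-1$ points. By the Fine--Wilf theorem
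\cite{Lothaire}, two sequences with periods at most $\ell$ that agree on
$2\ell$ consecutive positions are equal. So these points give distinct
words of length $n$, and none of them occurs in $x$. Therefore
\[
p(n)\ge(n+1)+(\ell+k-1)=\frac{3n}{2}-\frac c2+k,
\]
and $k$ is bounded.

Thus $X$ is the union of the orbit of $x$ and finitely many periodic
orbits. It is sofic, and hence decidable.
\end{proof}

\subsection{All degrees at the threshold}

We encode an r.e.\ set in the residues of a sequence of periods. Salo
\cite{Salo} used halting times modulo an integer to obtain universality.
For arbitrary languages, which need not come from subshifts, Vyalyi
\cite{Vyalyi} showed that testing intersection with a regular language can
have any prescribed complexity. Here we must also keep the subshift
effective, bound its number of words, and bound the complexity of its
Muller problem.

\begin{theo}\label{thdegrees}
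Let $A$ be an infinite r.e.\ set, and let $\gamma:\N\to\N\setminus\{0\}$
be computable, nondecreasing and unbounded. There is an effective
two-sided binary subshift such that
\begin{enumerate}
\item $p(n)\le3n/2+\gamma(n)$ for all $n$;
\item $A$ is many-one reducible to the finite problem;
\item the Muller problem is Turing reducible to $A$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $a_1,a_2,\ldots$ be a computable enumeration of $A$ without
repetition, and let $\rho_0<\rho_1<\cdots$ be the primes. Let $d_k$ be the
largest divisor of $k!$ that is coprime to $\rho_{a_k}$. Compute integers
$1<\ell_1<\ell_2<\cdots$ such that
\[
d_k\mid\ell_k,\qquad\rho_{a_k}\nmid\ell_k,\qquad
\gamma(\ell_k)\ge1+\ell_1+\dots+\ell_{k-1}.
\]
At each step, any large enough number $d_k(1+j\rho_{a_k})$ will do. Let
$X$ consist of the sequences with at most one $1$, together with the
orbits of the periodic sequences with repeating block $10^{\ell_k-1}$, for
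$k\ge1$. Since $\ell_k$ is computable and increasing, $X$ is closed and
effective.

(1) There are $n+1$ words of length $n$ with at most one $1$. Each $k$
with $\ell_k<n$ contributes $\min(\ell_k,n-\ell_k)$ further words. The
largest such $k$ contributes at most $n/2$. The others together
contribute at most $\ell_1+\dots+\ell_{k-1}\le\gamma(n)-1$.

(2) For $k\ge\rho_e$, the prime $\rho_e$ divides $\ell_k$ if and only if
$a_k\ne e$. Given $e$, check whether $e=a_k$ for some $k<\rho_e$. If so,
output a fixed positive instance. If not, then $e\in A$ if and only if
the language of $X$ meets the regular language
\[
\{10^{\ell-1}1:\ \ell\ge\ell_{\rho_e},\ \rho_e\nmid\ell\}.
\]

(3) A clopen partition depends on finitely many coordinates. By shift
invariance, an instance therefore amounts to asking whether a given Muller
automaton over $\{0,1\}$ accepts the right half $x_0x_1\ldots$ of some
$x\in X$. Compute $t,m\ge1$ such that for $i\ge t$, from any state, the
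words $0^i$ and $0^{i+m}$ lead to the same state and pass through the same
set of states.

With oracle $A$, we can find all $k$ such that $\rho_{a_k}$ divides $m$.
Choose $h\ge t+m$ larger than all of them. For $k\ge h$ we have
$m\mid\ell_k$ and $\ell_k>t+m$. Consider a right half
$0^i(10^{\ell_k-1})^\omega$ with $k\ge h$. Let $i'=i$ if $i<t$, and
otherwise choose $i'\equiv i\pmod m$ with $t\le i'<t+m$. Then
$0^{i'}(10^{\ell_h-1})^\omega$ is also a right half of a point of $X$, and
the automaton accepts both words or neither. So the answer does not change
if we remove the periodic orbits with $k>h$. What remains is a sofic
subshift, computable from $h$, for which we can decide the instance.
\end{proof}

\begin{coro}
For each $\gamma$ as above there is a universal two-sided subshift with
$p(n)\le3n/2+\gamma(n)$. Every r.e.\ Turing degree is the degree of both
the finite problem and the Muller problem of some effective subshift. In
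particular, there is a subshift whose finite problem is undecidable but
not r.e.-complete.
\end{coro}

\begin{proof}
For the first claim take $A$ to be r.e.-complete. The second holds because
the finite problem reduces to the Muller problem. For the third, take $A$
of intermediate degree, as provided by the Friedberg--Muchnik theorem
\cite{Rogers}.
\end{proof}

Theorem~\ref{thlow} does not extend to all one-sided subshifts. The words
$0^\omega$, $0^i1^\omega$, $20^\omega$ and $20^{\ell_k-1}1^\omega$, for
$i\ge0$ and $k\ge1$, form a one-sided subshift with
$p(n)\le n+2+\gamma(n)$. If $A$ is r.e.-complete, it is universal by the
argument for (2).

\section{Conclusions and future work}

Table~\ref{tabsummary} collects the three sharp criteria. Their positive
parts all come from Propositions~\ref{propfinite} and~\ref{propmuller},
apart from the sofic case of Theorem~\ref{thlow}.

\begin{table}[ht]
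\small
\begin{tabular}{p{3.5cm}p{3.4cm}p{4.4cm}}
\hline
Information given & Decidability follows if & Beyond this condition\\
\hline
The limit set & all its points are recurrent &
some system with this limit set is undecidable\\[2pt]
A decidable factor with the same minimal subsystems &
the factor has no saddle & some such extension is universal\\[2pt]
A bound on $p(n)$ for a two-sided subshift & $p(n)\le3n/2+O(1)$ &
$3n/2+\gamma(n)$ permits universality\\
\hline
\end{tabular}
\medskip
\caption{Three borders of decidability.}\label{tabsummary}
\end{table}

Several questions remain. The universal systems built in
Theorems~\ref{thlimit} and~\ref{thsaddle} use the infinite alphabet
$\Nb$. When the given system is a subshift, under what conditions can
they be chosen to be subshifts? Both constructions also assume that the
given system is decidable. Can a limit set permit undecidability and yet
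exclude universality? Finally, which r.e.\ degrees arise as degrees of the
finite problem of a cellular automaton, or of a Turing machine without
blank symbol?

\begin{thebibliography}{99}

\bibitem{AB}
E.~Asarin and A.~Bouajjani.
\newblock Perturbed Turing machines and hybrid systems.
\newblock In {\em Proceedings of LICS 2001}, pages 269--278. IEEE, 2001.

\bibitem{AGW}
J.~Auslander, E.~Glasner, and B.~Weiss.
\newblock On recurrence in zero dimensional flows.
\newblock {\em Forum Mathematicum}, 19(1):107--114, 2007.

\bibitem{Bhatia}
N.~P. Bhatia.
\newblock Attraction and nonsaddle sets in dynamical systems.
\newblock {\em Journal of Differential Equations}, 8:229--249, 1970.

\bibitem{DKB}
J.-Ch. Delvenne, P.~K\r{u}rka, and V.~D. Blondel.
\newblock Decidability and universality in symbolic dynamical systems.
\newblock {\em Fundamenta Informaticae}, 74(4):463--490, 2006.
\newblock arXiv:cs/0404021.

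\bibitem{KST}
J.~Kari, V.~Salo, and I.~T\"orm\"a.
\newblock Trace complexity of chaotic reversible cellular automata.
\newblock In {\em Reversible Computation}, volume 8507 of Lecture Notes in
Computer Science, pages 54--66. Springer, 2014.

\bibitem{Lothaire}
M.~Lothaire.
\newblock {\em Algebraic Combinatorics on Words}.
\newblock Cambridge University Press, 2002.

\bibitem{MSU}
An.~Muchnik, A.~Semenov, and M.~Ushakov.
\newblock Almost periodic sequences.
\newblock {\em Theoretical Computer Science}, 304:1--33, 2003.

\bibitem{OP}
N.~Ormes and R.~Pavlov.
\newblock On the complexity function for sequences which are not uniformly
recurrent.
\newblock In {\em Dynamical Systems and Random Processes}, volume 736 of
Contemporary Mathematics. AMS, 2019.
\newblock arXiv:1907.06626.

\bibitem{PP}
D.~Perrin and J.-E. Pin.
\newblock {\em Infinite Words}.
\newblock Elsevier, 2004.

\bibitem{Rogers}
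H.~Rogers Jr.
\newblock {\em Theory of Recursive Functions and Effective Computability}.
\newblock MIT Press, 1987.

\bibitem{Salo}
V.~Salo.
\newblock Decidability and universality of quasiminimal subshifts.
\newblock {\em Journal of Computer and System Sciences}, 89:288--314, 2017.
\newblock arXiv:1411.6644.

\bibitem{Semenov}
A.~L. Semenov.
\newblock Logical theories of one-place functions on the set of natural
numbers.
\newblock {\em Mathematics of the USSR-Izvestiya}, 22:587--618, 1984.

\bibitem{Vahanwala}
M.~Vahanwala.
\newblock Model checking for noisy toric words.
\newblock arXiv:2610.23463, 2026.

\bibitem{Vyalyi}
M.~N. Vyalyi.
\newblock On complexity of regular realizability problems.
\newblock arXiv:1211.0606, 2012.

\end{thebibliography}
\end{document}
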